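\documentclass[12pt]{amsart}

\usepackage{amssymb,amsmath,bm}
\usepackage{fullpage}

\newcommand{\disk}{\mathbb{D}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\sphere}{\overline{\mathbb{C}}}
\newcommand{\riem}{\Sigma}
\newcommand{\Gr}{\widehat{\mathbf{Gr}}}
\newcommand{\Rhat}{\hat{\mathbf{R}}}
\newcommand{\DB}{\operatorname{DB}}
\newcommand{\dbar}{\bar{\partial}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{The period map of genus-zero bordered surfaces as a geometric series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Radnell, Schippers and Staubach used generalized Grunsky operators to define a period map on the Teichm\"uller space of a sphere with $n$ disks removed. They proved that it is holomorphic, that its operator part has norm less than one, and that it is injective modulo boundary Dehn twists. We give a short proof of these statements for all $n\geq 1$. The main step is an application of the chain rule, which expresses the entire Grunsky operator as a geometric series in the Beltrami coefficient.
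\end{abstract}

\maketitle

\begin{section}{Introduction}
\begin{subsection}{Introduction}
The period matrix of a compact Riemann surface is a holomorphic function on Teichm\"uller space. An analogue for the universal Teichm\"uller space was given by S.~Nag and D.~Sullivan \cite{NagSullivan}. L.~Takhtajan and L.-P.~Teo \cite[Appendix B]{TT} identified it with the Grunsky operator and proved that it is holomorphic in the operator norm. For related results on a single curve, see S.~Krushkal \cite{Krushkal}, Y.~Shen \cite{Shen}, and T.~Liu and Shen \cite{LiuShen}.

D.~Radnell, E.~Schippers and W.~Staubach \cite{RSS} extended the period map to genus-zero surfaces with $n$ borders. They showed that it is holomorphic, and injective modulo Dehn twists about the borders. Their proof of holomorphicity, the only one we know for $n\geq2$, is carried out in the fiber coordinates of \cite{RSfiber}, which are built from Schiffer variations and pre-Schwarzian derivatives. It combines the theorem of Takhtajan and Teo for the diagonal blocks, kernel estimates for the other blocks, a composition lemma, and Hartogs' theorem in Banach spaces. The norm bound is taken from their study of Faber operators and boundary values on quasicircles \cite{RSSDirichlet}.

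In this paper we prove the same results without any of these tools. If $\mu$ is a Beltrami coefficient on the base surface and $S$ is the Beurling transform, we show that the associated Grunsky operator is
\[
 A\,(I-S\mu)^{-1}B=\sum_{m=0}^\infty A\,(S\mu)^m B,
\]
where $A$ and $B$ are contractions independent of $\mu$. Since $S$ is unitary, holomorphicity is immediate. The strict norm bound then follows from the Schwarz lemma. Injectivity is obtained by locating the pole of a rational function. Apart from textbook material, we use only the construction of the rigged Teichm\"uller space as a complex manifold, which is needed to state the theorem.

Several of the ideas have earlier sources. The relation between the Grunsky operator and the Beurling transform (Lemma \ref{le:compression}) goes back to S.~Bergman and M.~Schiffer \cite{BergmanSchiffer,Schiffer}; see also A.~Baranov and H.~Hedenmalm \cite[Section 3]{BH}. The geometric series is the classical one used to solve the Beltrami equation, and the inversion of a Beltrami operator by a quasiconformal change of variable is a known device \cite{AIM,AIS}. The closest result to our formula that we know of is a resolvent identity for the Grunsky operator of a single curve, used by S.~Fan \cite[Lemma 6.13]{Fan} in work on SLE welding measures. Our use of the Schwarz lemma is an instance of O.~Lehto's majorant principle \cite{Lehto}. What we add is a direct derivation of the formula for all $n^2$ blocks at once and for arbitrary $\mu$, and the resulting proof of the theorems of \cite{RSS}.
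\end{subsection}

\begin{subsection}{Bergman spaces and the Beurling transform}
Let $\disk^+=\{|z|<1\}$ and $\disk^-=\{|z|>1\}\cup\{\infty\}$. The Bergman space $A^2(\disk^\pm)$ consists of the holomorphic one-forms $h\,dz$ on $\disk^\pm$ with $\|h\|^2=\iint|h|^2\,dA<\infty$. We identify such a form with its coefficient $h$. The reflection
\[
 \Rhat h(z)=-\bar z^{-2}h(1/\bar z)
\]
is a complex linear isometry of $A^2(\disk^-)$ onto the space $\overline{A^2(\disk^+)}$ of anti-holomorphic functions in $L^2(\disk^+)$. It acts on $n$-tuples componentwise. Direct sums carry the Hilbert space norm, and $\mathfrak B(n)$ is the Banach space of bounded operators from $\bigoplus^nA^2(\disk^-)$ to $\bigoplus^nA^2(\disk^+)$.

The Beurling transform of $v\in L^2(\C)$ is defined almost everywhere by
\[
 Sv(x)=-\frac1\pi\,\mathrm{p.v.}\iint_\C\frac{v(y)}{(y-x)^2}\,dA_y .
\]
We need three standard properties \cite[Chapter 4]{AIM}.
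\begin{enumerate}
\item[(S1)] $S$ is the Fourier multiplier with symbol $\bar\xi/\xi$, so it is unitary on $L^2(\C)$.
\item[(S2)] If $v\in C_c^\infty(\C)$, then its Cauchy transform $F=v*\frac{1}{\pi z}$ is smooth, with $\dbar F=v$ and $\partial F=Sv$.
\item[(S3)] If $\Phi$ is locally integrable and its distributional derivatives $\partial\Phi$ and $\dbar\Phi$ lie in $L^2(\C)$, then $\partial\Phi=S\dbar\Phi$.
\end{enumerate}
Property (S3) is the Fourier transform of the identity $\dbar(\partial\Phi)=\partial(\dbar\Phi)$.

For $m\geq1$, apply (S3) to the Lipschitz function which equals $\bar z^m$ for $|z|\leq1$ and $z^{-m}$ for $|z|\geq1$. Since polynomials are dense in $A^2(\disk^+)$, we obtain
\begin{equation}\label{eq:vanishing}
 \mathrm{p.v.}\iint_{\disk^+}\frac{u(\zeta)}{(\zeta-z)^2}\,dA_\zeta=0
 \qquad\text{for } u\in\overline{A^2(\disk^+)}\text{ and almost every }z\in\disk^+ .
\end{equation}
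\end{subsection}
\end{section}

\begin{section}{Grunsky operator of non-overlapping maps}
\begin{subsection}{The Grunsky operator as a compression of $S$}
A \emph{rigging} is an $n$-tuple $\bm f=(f_1,\ldots,f_n)$ of one-to-one conformal maps $f_i:\disk^+\to\sphere$ which extend quasiconformally to a neighbourhood of the closed disk, and whose images have pairwise disjoint closures. We call it \emph{bounded} if the images are bounded subsets of $\C$. The closures never cover the sphere, so every rigging becomes bounded after composition with a suitable M\"obius transformation.

For a rigging $\bm f$ set
\begin{equation}\label{eq:kernel}
 K_{ji}(z,\zeta)=\frac{\delta_{ij}}{(\zeta-z)^2}-\frac{f_i'(\zeta)f_j'(z)}{(f_i(\zeta)-f_j(z))^2}.
\end{equation}
These kernels do not change when $\bm f$ is replaced by $\sigma\circ\bm f$ with $\sigma$ M\"obius, because $(\sigma(x)-\sigma(y))^2=\sigma'(x)\sigma'(y)(x-y)^2$. We may therefore study them for bounded $\bm f$. They are holomorphic on $\disk^+\times\disk^+$; for $i=j$ this is seen from $K_{ii}=-\partial_z\partial_\zeta\log\frac{f_i(\zeta)-f_i(z)}{\zeta-z}$. For $z$ in a compact subset of $\disk^+$ we have $|K_{ji}(z,\zeta)|\leq C(1+|f_i'(\zeta)|)$, and $f_i'\in L^2(\disk^+)$. Thus the following integrals converge and are holomorphic in $z$.

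\begin{definition}\label{de:Grunsky}
The generalized Grunsky operator of $\bm f$ is given by
\[
 \bigl(\Gr(\bm f)h\bigr)_j(z)=\frac1\pi\sum_{i=1}^n\iint_{\disk^+}K_{ji}(z,\zeta)\,\Rhat h_i(\zeta)\,dA_\zeta,
 \qquad h\in\bigoplus^nA^2(\disk^-).
\]
\end{definition}

The functions $e_a(z)=\sqrt{a/\pi}\,z^{a-1}$, $a\geq1$, form an orthonormal basis of $A^2(\disk^+)$, and the $\Rhat^{-1}\overline{e_b}$ form one of $A^2(\disk^-)$. By orthogonality of the monomials, the $(j,i)$ block of $\Gr(\bm f)$ has in these bases the matrix
\begin{equation}\label{eq:matrix}
 \left(\frac{c^{ji}_{ab}}{\sqrt{ab}}\right)_{a,b\geq1},
 \qquad\text{where}\quad K_{ji}(z,\zeta)=\sum_{a,b\geq1}c^{ji}_{ab}\,z^{a-1}\zeta^{b-1}.
\end{equation}

\begin{remark}
In \cite{RSS} the operator is first introduced through Faber operators, and the integral form is then taken as the definition for general riggings. In the arXiv version the off-diagonal kernels are printed with the opposite sign. The sign in \eqref{eq:kernel} is the one which the Faber construction gives. Indeed, by Stokes' theorem the Faber operator of $f_i$ takes a primitive of $h_i$ to
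\[
 x\longmapsto-\frac1\pi\iint_{\disk^+}\frac{f_i'(\zeta)\,\Rhat h_i(\zeta)}{f_i(\zeta)-x}\,dA_\zeta,
\]
and for $j\neq i$ the $(j,i)$ block is obtained by setting $x=f_j(z)$ and differentiating in $z$. In any case, reversing the sign of the off-diagonal blocks is a bounded linear involution of $\mathfrak B(n)$, so it affects neither holomorphicity nor injectivity.
\end{remark}

For a bounded rigging $\bm f$, define
\[
 U_{\bm f}:L^2(\C)\longrightarrow\bigoplus^nL^2(\disk^+)
 \qquad\text{and}\qquad
 V_{\bm f}:\bigoplus^nL^2(\disk^+)\longrightarrow L^2(\C)
\]
by
\[
 (U_{\bm f}\,g)_i=(g\circ f_i)\,f_i',
 \qquad\qquad
 \bigl((V_{\bm f}\,u)\circ f_i\bigr)\,\overline{f_i'}=u_i,
\]
with $V_{\bm f}u=0$ outside the images of the $f_i$. That is, $U_{\bm f}$ pulls back $g\,dz$ and $V_{\bm f}$ pushes forward the forms $u_i\,d\bar z$. Since the images are disjoint, a change of variables shows that $\|U_{\bm f}\|\leq1$ and that $V_{\bm f}$ is an isometry.

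\begin{lemma}\label{le:compression}
If $\bm f$ is a bounded rigging, then $\Gr(\bm f)=U_{\bm f}SV_{\bm f}\Rhat$. Consequently $\Gr(\bm f)\in\mathfrak B(n)$ and $\|\Gr(\bm f)\|\leq1$ for every rigging.
\end{lemma}
\begin{proof}
Let $u=\Rhat h$. The substitutions $y=f_i(\zeta)$ give, for almost every $z\in\disk^+$,
\[
 (U_{\bm f}SV_{\bm f}u)_j(z)=-\frac1\pi\sum_{i=1}^n\mathrm{p.v.}\iint_{\disk^+}
 \frac{f_i'(\zeta)f_j'(z)}{(f_i(\zeta)-f_j(z))^2}\,u_i(\zeta)\,dA_\zeta .
\]
The principal value is preserved, since the preimage of $\{|y-f_j(z)|<\epsilon\}$ differs from a disk centred at $z$ by a set of area $O(\epsilon^3)$, on which the integrand is $O(\epsilon^{-2})$. By \eqref{eq:vanishing} the right side equals $(\Gr(\bm f)h)_j(z)$. The bound follows from (S1) and M\"obius invariance.
\end{proof}
\end{subsection}

\begin{subsection}{Holomorphicity of $\Gr$ as a function of the Beltrami coefficient}
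For the rest of the paper, fix disks $D_i=\{|z-p_i|<r_i\}$, $i=1,\ldots,n$, with disjoint closures. Fix also conformal bijections $\tau_i:\disk^+\to D_i$ with $\tau_i(0)=p_i$. These are affine maps, and $\bm\tau=(\tau_1,\ldots,\tau_n)$ is a bounded rigging. Let $D=\bigcup_iD_i$, and let $\riem_0$ be the complement in $\sphere$ of the closure of $D$.

Let $M$ be the open unit ball of $L^\infty(\riem_0)$. We extend each $\mu\in M$ by zero to the sphere, and also write $\mu$ for the operator of multiplication by $\mu$ on $L^2(\C)$. Let $w^\mu$ be the quasiconformal self-map of $\sphere$ which fixes $0$, $1$ and $\infty$ and satisfies $\dbar w^\mu=\mu\,\partial w^\mu$. It is conformal on $D$, so
\[
 \bm f^\mu=(w^\mu\circ\tau_1,\ldots,w^\mu\circ\tau_n)
\]
is a bounded rigging.

\begin{theorem}\label{th:formula}
For every $\mu\in M$,
\begin{equation}\label{eq:formula}
 \Gr(\bm f^\mu)=U_{\bm\tau}\,(I-S\mu)^{-1}\,SV_{\bm\tau}\Rhat .
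\end{equation}
In particular, $\mu\mapsto\Gr(\bm f^\mu)$ is a holomorphic map from $M$ to $\mathfrak B(n)$.
\end{theorem}
\begin{proof}
Write $w=w^\mu$, $\bm f=\bm f^\mu$ and $k=\|\mu\|_\infty$. Since $\|S\mu\|\leq k<1$, the operator $I-S\mu$ is invertible on $L^2(\C)$.

Let $u\in\bigoplus^nC_c^\infty(\disk^+)$. Then $v=V_{\bm f}u$ is smooth, with compact support in $w(D)$. Set
\[
 g=\bigl((Sv)\circ w\bigr)\,\partial w .
\]
The Jacobian of $w$ is at least $(1-k^2)|\partial w|^2$, so $g\in L^2(\C)$ by a change of variables. Because $f_i=w\circ\tau_i$, the definitions of $U$ and $V$ give
\begin{equation}\label{eq:transfer}
 (v\circ w)\,\overline{\partial w}=V_{\bm\tau}u
 \qquad\text{and}\qquad
 U_{\bm\tau}\,g=U_{\bm f}SV_{\bm f}u .
\end{equation}

Let $F$ be the Cauchy transform of $v$ and let $\Phi=F\circ w$. The chain rule applies, since $F$ is smooth and $w$ is continuous and in $W^{1,2}_{\mathrm{loc}}(\C)$. Now $v\circ w$ vanishes outside $D$, while $\dbar w$ vanishes on $D$. Hence, by (S2) and \eqref{eq:transfer},
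\begin{align*}
 \partial\Phi&=\bigl((Sv)\circ w\bigr)\,\partial w+(v\circ w)\,\overline{\dbar w}=g,\\
 \dbar\Phi&=\bigl((Sv)\circ w\bigr)\,\dbar w+(v\circ w)\,\overline{\partial w}=\mu g+V_{\bm\tau}u .
\end{align*}
Both derivatives are in $L^2(\C)$, so (S3) says that $g=S\mu g+SV_{\bm\tau}u$. Solving for $g$ and applying $U_{\bm\tau}$, we find
\[
 U_{\bm f}SV_{\bm f}u=U_{\bm\tau}(I-S\mu)^{-1}SV_{\bm\tau}u .
\]
By density this holds for all $u\in\bigoplus^nL^2(\disk^+)$, and Lemma \ref{le:compression} gives \eqref{eq:formula}.

Finally, $\mu\mapsto S\mu$ is a bounded complex linear map into the algebra of bounded operators on $L^2(\C)$, and $T\mapsto(I-T)^{-1}=\sum_{m\geq0}T^m$ is holomorphic on the open unit ball of that algebra. The remaining factors in \eqref{eq:formula} do not depend on $\mu$.
\end{proof}

\begin{corollary}\label{co:strict}
Choose $\lambda>1$ such that the disks $\{|z-p_i|\leq\lambda r_i\}$ are pairwise disjoint. If $\mu\in M$ and $k=\|\mu\|_\infty$, then
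\[
 \|\Gr(\bm f^\mu)\|\leq\frac{k+\lambda^{-2}}{1+k\lambda^{-2}}<1 .
\]
\end{corollary}
\begin{proof}
The maps $z\mapsto\tau_i(\lambda z)$ form a rigging $\bm\tau^\lambda$, whose coefficients $c^{ji}_{ab}$ are $\lambda^{a+b}$ times those of $\bm\tau$. By \eqref{eq:matrix}, $\Gr(\bm\tau)$ is obtained from $\Gr(\bm\tau^\lambda)$ by multiplying on each side by a diagonal operator of norm $\lambda^{-1}$. Thus $\|\Gr(\bm\tau)\|\leq\lambda^{-2}$ by Lemma \ref{le:compression}, which is the claim for $k=0$.

For $k>0$ and unit vectors $h$ and $\tilde h$, consider $\phi(t)=\langle\Gr(\bm f^{t\mu/k})h,\tilde h\rangle$ for $t\in\disk^+$. This function is holomorphic by Theorem \ref{th:formula}, with $|\phi|\leq1$ and $|\phi(0)|\leq\lambda^{-2}$. The Schwarz--Pick lemma gives $|\phi(k)|\leq(k+\lambda^{-2})/(1+k\lambda^{-2})$.
\end{proof}

\begin{remark}
If $n=1$ we may let $\lambda\to\infty$, and we recover R.~K\"uhnau's inequality $\|\Gr(\bm f^\mu)\|\leq\|\mu\|_\infty$ \cite{Kuhnau}.
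\end{remark}
\end{subsection}
\end{section}

\begin{section}{Period map}
\begin{subsection}{Teichm\"uller space and rigged Teichm\"uller space}
Here we recall the spaces on which the period map is defined, together with their complex structures. Let $\riem_0^P=\sphere\setminus\{p_1,\ldots,p_n\}$.

\begin{definition}
Let $\riem$ be $\riem_0$ or $\riem_0^P$. The Teichm\"uller space $T(\riem)$ is the set of classes $[F]$ of quasiconformal maps of $\riem$ onto Riemann surfaces. Here $[F_1]=[F_2]$ if there is a biholomorphism $\sigma$ between the targets such that $F_2^{-1}\circ\sigma\circ F_1$ is homotopic to the identity, relative to the boundary curves or the punctures respectively.
\end{definition}

For $\riem_0^P$, uniformization allows us to take $F$ to be a quasiconformal self-map of $\sphere$ and $\sigma$ to be a M\"obius transformation, and we always do so. If $n\leq3$, then $T(\riem_0^P)$ is a point.

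\begin{definition}
The rigged Teichm\"uller space $\widetilde T(\riem_0^P)$ is the set of classes $[F,\bm f]$, where $F$ is a quasiconformal self-map of $\sphere$ and $\bm f$ is a rigging with $f_i(0)=F(p_i)$ for all $i$. Here $[F_1,\bm f]=[F_2,\bm g]$ if there is a M\"obius transformation $\sigma$ such that $\bm g=\sigma\circ\bm f$ and $F_2^{-1}\circ\sigma\circ F_1$ is homotopic to the identity relative to $p_1,\ldots,p_n$.
\end{definition}

For $\mu\in M$, let $[\mu]\in T(\riem_0)$ be the class of the restriction of $w^\mu$ to $\riem_0$. Filling in the disks defines a map
\[
 \mathcal P:T(\riem_0)\longrightarrow\widetilde T(\riem_0^P),
 \qquad[\mu]\longmapsto[w^\mu,\bm f^\mu].
\]
Let $\DB$ be the group of mapping classes of $\riem_0$, relative to the boundary, generated by the Dehn twists about the boundary curves. It acts on $T(\riem_0)$ by $[F]\mapsto[F\circ\rho^{-1}]$. The complex structures are those used in \cite{RSS}, and are described by the following facts.

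\begin{enumerate}
\item[(T1)] For a hyperbolic Riemann surface $\riem$, the projection from the open unit ball of Beltrami differentials onto $T(\riem)$ is holomorphic, and it has a holomorphic section near every point of $T(\riem)$. This is due to L.~Bers; see \cite[Chapter V]{Lehto} or \cite[Chapter 3]{Nag}.
\item[(T2)] The map $\mathcal P$ is well-defined and induces a bijection $T(\riem_0)/\DB\to\widetilde T(\riem_0^P)$. The group $\DB$ acts freely and properly discontinuously by biholomorphisms, and $\widetilde T(\riem_0^P)$ has by definition the complex structure of the quotient. Thus $\mathcal P$ is a surjective local biholomorphism.
\end{enumerate}
The construction (T2) is due to Radnell and Schippers \cite[Theorems 5.6 and 5.7]{RSsewing}, and is summarized in \cite[Section 2.2]{RSfiber}. For $n=2$ see also \cite[Section 3]{RSannulus}. For $n=1$ the group $\DB$ is trivial, and (T2) is the usual model of the universal Teichm\"uller space by conformal maps modulo M\"obius transformations.
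\end{subsection}

\begin{subsection}{Holomorphicity and injectivity of the period map}
The period maps of \cite{RSS} are
\[
 \widetilde\Pi:\widetilde T(\riem_0^P)\longrightarrow T(\riem_0^P)\times\mathfrak B(n),
 \qquad[F,\bm f]\longmapsto\bigl([F],\Gr(\bm f)\bigr),
\]
and $\Pi=\widetilde\Pi\circ\mathcal P$ on $T(\riem_0)$. They are well-defined because the kernels \eqref{eq:kernel} are M\"obius invariant. For $n\leq3$ the first factor is a point and may be omitted. The two theorems below are \cite[Theorems 3.9 and 3.10]{RSS}, together with the norm bound quoted there from \cite{RSSDirichlet}.

\begin{theorem}\label{th:holomorphic}
For every $n\geq1$, the maps $\Pi$ and $\widetilde\Pi$ are holomorphic, and their second components take values in the open unit ball of $\mathfrak B(n)$.
\end{theorem}
\begin{proof}
Consider the map $\mu\mapsto\Pi([\mu])=([w^\mu],\Gr(\bm f^\mu))$ on $M$. Its second component is holomorphic by Theorem \ref{th:formula}. Its first component is constant if $n\leq3$. Otherwise it is extension by zero, which is a linear isometry, followed by the holomorphic projection of (T1) for $\riem_0^P$. So the map is holomorphic on $M$.

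Composing with the local sections of (T1) for $\riem_0$ shows that $\Pi$ is holomorphic. Composing $\Pi$ with local inverses of $\mathcal P$ shows that $\widetilde\Pi$ is holomorphic. Every value of either map has the form $\Pi([\mu])$, so the last claim follows from Corollary \ref{co:strict}.
\end{proof}

For injectivity, we first show that the operator alone determines the rigging up to a M\"obius transformation.

\begin{lemma}\label{le:rigidity}
If $\bm f$ and $\bm g$ are riggings with $\Gr(\bm f)=\Gr(\bm g)$, then $\bm g=\sigma\circ\bm f$ for some M\"obius transformation $\sigma$.
\end{lemma}
\begin{proof}
After composing each rigging with a M\"obius transformation, we may assume that $f_1(\zeta)$ and $g_1(\zeta)$ both have the form $1/\zeta+O(\zeta)$ at $0$. We claim that then $\bm f=\bm g$. By \eqref{eq:matrix} the two riggings have the same kernels, so
\begin{equation}\label{eq:same}
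 \frac{f_1'(\zeta)f_j'(z)}{(f_1(\zeta)-f_j(z))^2}=\frac{g_1'(\zeta)g_j'(z)}{(g_1(\zeta)-g_j(z))^2},
 \qquad j=1,\ldots,n.
\end{equation}
Take $j=1$ and $z\neq0$, and let $\zeta\to0$. This gives $f_1'(z)=g_1'(z)$, and hence $f_1=g_1$ by the normalization.

Now fix $j\neq1$ and $z\in\disk^+$. The points $f_j(z)$ and $g_j(z)$ are finite, since $\infty$ lies in the image of $f_1=g_1$. By \eqref{eq:same}, the non-zero rational functions
\[
 x\longmapsto\frac{f_j'(z)}{(x-f_j(z))^2}
 \qquad\text{and}\qquad
 x\longmapsto\frac{g_j'(z)}{(x-g_j(z))^2}
\]
agree on the open set $f_1(\disk^+\setminus\{0\})$. They therefore have the same pole, so $f_j(z)=g_j(z)$.
\end{proof}

\begin{theorem}\label{th:injective}
For every $n\geq1$, the map $\widetilde\Pi$ is injective. Two points of $T(\riem_0)$ have the same image under $\Pi$ exactly when they lie in the same orbit of $\DB$.
\end{theorem}
\begin{proof}
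Suppose that $\widetilde\Pi([F_1,\bm f])=\widetilde\Pi([F_2,\bm g])$. Lemma \ref{le:rigidity} gives a M\"obius transformation $\sigma$ with $\bm g=\sigma\circ\bm f$. Evaluating at $0$, we see that $F_2^{-1}\circ\sigma\circ F_1$ fixes every $p_i$. It remains to show that this map is homotopic to the identity relative to these points.

If $n\leq3$, this is true of every orientation-preserving homeomorphism of the sphere which fixes each $p_i$ \cite[Section 2.2]{FarbMargalit}. If $n>3$, the equality $[F_1]=[F_2]$ gives a M\"obius transformation $\sigma_1$ such that $F_2^{-1}\circ\sigma_1\circ F_1$ is homotopic to the identity relative to the $p_i$. Both $\sigma$ and $\sigma_1$ send $F_1(p_i)$ to $F_2(p_i)$ for every $i$, so $\sigma=\sigma_1$.

Thus $[F_1,\bm f]=[F_2,\bm g]$. The statement about $\Pi=\widetilde\Pi\circ\mathcal P$ now follows from (T2).
\end{proof}
\end{subsection}
\end{section}

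\end{document}
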